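\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\qand}{\quad \text{and} \quad}

\title[Isomorphic group rings modulo powers of $2$]{Non-isomorphic $2$-groups with isomorphic \\ group rings modulo a given power of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n$ we construct two non-isomorphic finite $2$-groups whose group rings are isomorphic over both $\Z/2^n\Z$ and $\Z[1/2]$. This decides the Isomorphism Problem for finite $2$-groups over every commutative ring.
\end{abstract}

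\maketitle

\section{Introduction}

How much the group ring $RG$ remembers about a finite group $G$ depends on the coefficient ring $R$. Finite $p$-groups are determined by their group rings over the $p$-adic integers \cite{RS87,Wei88}. On the other hand, Garc\'ia-Lucas, Margolis and del R\'io \cite{GLMdR22} solved the Modular Isomorphism Problem by finding non-isomorphic $2$-groups which no field of characteristic $2$ can distinguish. Between these two results lie the rings $\Z/4\Z$, $\Z/8\Z, \dots$ and, more generally, the following question:

\begin{quote}
{\bf The Isomorphism Problem for $2$-groups}: For which commutative rings $R$ is every finite $2$-group $G$ determined by the $R$-algebra $RG$?
\end{quote}

We give a complete answer. All isomorphisms of group rings are understood to be linear over the coefficient ring.

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item[(a)] For every positive integer $n$ there are non-isomorphic finite $2$-groups $G$ and $H$ such that $RG\cong RH$ for every commutative ring $R$ with $2^nR=2^{n+1}R$.
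\item[(b)] If $R$ is a commutative ring with $2^nR\ne 2^{n+1}R$ for all $n$, then finite $2$-groups with isomorphic group rings over $R$ are isomorphic.
\end{enumerate}
\end{theorem*}

The new part is (a), which for fields of characteristic $2$ is the theorem of \cite{GLMdR22}. Part (b) follows quickly from the known $p$-adic results and shows that (a) is optimal. For instance, applied to $\prod_n \Z/2^n\Z$ it shows that no pair of groups can serve for all $n$. Since every field satisfies the hypothesis of (a), we obtain:

\begin{corollary*}
For every positive integer $N$ there are non-isomorphic finite $2$-groups whose group rings are isomorphic over $\Z/N\Z$ and over every field.
\end{corollary*}

Let us compare this with earlier work; see \cite{Mar22} for a survey. Passman found large families of $p$-groups which share their group algebras over the fields of characteristic other than $p$ \cite{Pas65}. Dade answered a problem of Brauer \cite{Bra63} with a pair of groups which no field distinguishes \cite{Dad71}, and Hertweck found a pair which even $\Z$ does not distinguish \cite{Her01}. The groups of Dade and Hertweck are not of prime power order. The counterexamples of \cite{GLMdR22} were extended by Margolis and Sakurai \cite{MS25a} and by Bagi\'nski and Zabielski \cite{BZ24}. The work closest to ours is \cite{MS25b}, where Margolis and Sakurai show that the pairs in \cite{GLMdR22,MS25a}, essentially the only known counterexamples, have non-isomorphic group rings over $\Z/4\Z$. They also proved that the groups of order dividing $64$ are determined over any commutative ring in which $2$ is not invertible \cite{MS26}. To our knowledge it was open whether $\Z/4\Z$ distinguishes all finite $2$-groups.

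Our groups are unrelated to those of \cite{GLMdR22}. They are very large, and we have not tried to make them small. We start from two groups of nilpotency class $2$ which differ in one orbit of power relations and carry an action of a $2$-group $Q$. A substitution $w\mapsto wm$ would convert one relation into the other, but it is incompatible with an involution $q\in Q$. In the group ring, the required power of $m$ splits into two factors, and each factor can be realized by an automorphism commuting with $Q$.

Several tools are borrowed. We use Lov\'asz's method of counting homomorphisms \cite{Lov67}, which Sakurai applied to group algebras \cite{Sak20}, and an elementary case of Lang's theorem \cite{Lan56}. We also use the algebraic Birkhoff factorization \cite{Atk63}; that its factors inherit multiplicativity is familiar from \cite{CK00}. The map $\phi$ in Lemma~\ref{Flow} is modelled on mutations of quantum tori \cite{FG09}.

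For blocks, the theorem shows that agreement modulo a prescribed power of $2$ does not determine the defect group: the blocks $\Z_2G$ and $\Z_2H$ are isomorphic modulo $2^n$ and after extending scalars to $\mathbb{Q}_2$, while their defect groups are $G$ and $H$.

The proof of (b) works for every prime, but we have not been able to prove (a) for any odd prime. The Modular Isomorphism Problem for odd $p$ is thus left open, and so is the case of nilpotency class $2$.

\section{The groups}

We write $[g,h]=g^{-1}h^{-1}gh$ and denote the derived subgroup of $G$ by $G'$. Automorphisms act on the left. Fix $n\ge 1$ and set
$$d=2^{n+1} \qand r=2^{n-1}=d/4.$$

Let $\Gamma$ be the group generated by $w_1,w_2,m_1,m_2,x_1,x_2,y,z$ subject to
$$w_j^{d^3}=y^{d^3}=m_j^{2dr}=x_j^2=z^2=1, \qquad [w_1,x_1]=[w_2,x_2]=[m_1,m_2]=z,$$
where all other pairs of generators commute. Then $\Gamma'=\GEN{z}$ has order $2$, all squares are central, and $\Gamma/\Gamma'$ is the direct product of seven cyclic groups of the indicated orders. Let $q$ be the automorphism of $\Gamma$ which interchanges the indices $1$ and $2$, inverts $y$ and fixes $z$. As commutators are bimultiplicative,
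\begin{equation}\label{Parity}
[g,q(g)]=z^{k_1+k_2} \quad \text{if $m_j$ has exponent $k_j$ in $g\in\Gamma$.}
\end{equation}

Next, let $A=\GEN{a_1}\times\GEN{a_2}\times\GEN{b}$, where the $a_j$ have order $d^2$ and $b$ has order $d$. Let $\varepsilon=b^{2r}$ be the involution in $\GEN{b}$. Let $T=\GEN{\tau_1}\times\GEN{\tau_2}$, with both factors of order $d^2$. The group $P=T\times\GEN{q}$ acts on $A$ as follows: $\tau_j$ maps $a_j$ to $a_jb$ and fixes the other two generators, and $q$ acts by inversion. Let $M$ be the free $(\Z/d\Z)P$-module with basis $\mu_1,\mu_2$, written multiplicatively, and put
$$\nu=\tau_1(\mu_1)\mu_1^{-1}\;\tau_2(\mu_2)\mu_2^{-1}.$$

The regular wreath product $C_4\wr T$ acts on the set $T\times C_4$. Here $T$ acts by translation on the first coordinate, and the factor of the base group indexed by $\tau$ rotates $\{\tau\}\times C_4$ and fixes all other points. Define
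$$Q=(C_4\wr T)\times\GEN{q} \qand E=A\times M\times\prod_{i\in T\times C_4}\Gamma_i,$$
where each $\Gamma_i$ is a copy of $\Gamma$. We identify $\Gamma$ with $\Gamma_{(1,1)}$. The group $Q$ acts on $E$: on $A\times M$ it acts through its quotient $P$, the wreath product permutes the $\Gamma_i$, and $q$ acts on each $\Gamma_i$ as on $\Gamma$.

Let $D$ be the subgroup of $E$ generated by the $Q$-orbits of
$$y^da_1^{-1} \qand m_2^db^{-2}.$$
For $\delta\in\{0,1\}$ let $D_\delta$ be generated by $D$ and the $Q$-orbit of
$$\rho_\delta=w_1^{dr}\nu^{-1}\varepsilon^\delta.$$
These subgroups are central in $E$ and $Q$-invariant, so we may form the finite $2$-groups
$$K_\delta=E/D_\delta \qand G_{\gamma\delta}=(K_\gamma\times K_\delta)\rtimes Q \qquad (\gamma,\delta\in\{0,1\}),$$
with $Q$ acting diagonally. Part (a) of the theorem will be deduced from:

\begin{proposition*}
The groups $G_{00}$, $G_{01}$ and $G_{11}$ are not all isomorphic, but their group rings over $\Z/2^n\Z$ are isomorphic, and so are their group rings over $\Z[1/2]$.
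\end{proposition*}

The first assertion is proved in this section and the second in the next.

\begin{lemma}\label{OverQ}
No isomorphism $K_1\rtimes Q\to K_0\rtimes Q$ commutes with the projections onto $Q$.
\end{lemma}

\begin{proof}
The group $D_\delta$ lies in the central subgroup generated by $A$, $M$ and the copies of $w_j^2$, $m_j^2$ and $y$. This subgroup meets $E'$ trivially. So we may identify $K_\delta'$ with $E'$, which is elementary abelian with the copies of $z$ as a basis. Then $[K_\delta',Q]$ consists of the products of an even number of copies of $z$.

We describe linear characters of $E$ by their values on the generators, with the convention that all generators not mentioned are sent to $1$. Let $\ell$ send every copy of $m_1$ and $m_2$ to $-1$. It is trivial on $D_\delta$, and by \eqref{Parity} an element $g\in K_\delta$ satisfies
\begin{equation}\label{Ell}
\ell(g)=-1 \quad\text{if and only if}\quad [g,q(g)]\notin [K_\delta',Q].
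\end{equation}

Suppose that $\alpha$ is an isomorphism as in the statement. Then $\alpha(K_1)=K_0$, and $\alpha(h)\in K_0h$ for $h\in Q$. As $K_\delta'$ is central in $K_\delta$, the induced isomorphisms $K_1/K_1'\to K_0/K_0'$ and $K_1'\to K_0'$ commute with $Q$. Hence $\alpha$ preserves $\ell$, by \eqref{Ell}.

Let $S$ be the product of the factors of the base group of $C_4\wr T$ indexed by $T\setminus\{1\}$. The element $w_1m_2$ of $K_1$ is fixed by $S$, and it satisfies $\ell(w_1m_2)=-1$ and $(w_1m_2)^{dr}=\nu\varepsilon^{-1}b^{2r}=\nu$. Therefore $g=\alpha(w_1m_2)$ and $g_j=\alpha(\mu_j)$ have the following properties: the class $gK_0'$ is fixed by $S$, and
\begin{equation}\label{Forbidden}
\ell(g)=-1,\qquad g_1^d=g_2^d=1,\qquad g^{dr}\equiv\tau_1(g_1)g_1^{-1}\,\tau_2(g_2)g_2^{-1} \mod K_0'.
\end{equation}

Let $\eta$ be a primitive complex $d^3$-th root of unity and $\xi=\eta^d$. For $i=(\tau_1^k\tau_2^l,\sigma)\in T\times C_4$ put $k(i)=k\in\Z/d^2\Z$, and let $y_i$ be the copy of $y$ in $\Gamma_i$. Define three linear characters of $E$ by
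$$\begin{array}{ll}
\lambda: & b\mapsto\xi^d,\quad y_i\mapsto\xi^{k(i)},\quad m_1\mapsto\xi^{-2} \text{ and } m_2\mapsto\xi^2 \text{ in every } \Gamma_i,\\[2pt]
\theta_1: & a_1\mapsto\xi,\quad y_i\mapsto\eta \text{ for all } i,\\[2pt]
\theta_2: & a_2\mapsto\xi.
\end{array}$$
The generators of $D_0$ are the elements $(y_i^da_1^{-1}b^{-k(i)})^{\pm1}$, the copies of $m_2^db^{-2}$ and $m_1^db^2$, and certain products of copies of the $w_j$ with elements of $M$. All three characters are trivial on these, so they are characters of $K_0$. Comparing values on generators gives
$$\lambda(\tau_j(h)h^{-1})=\theta_j(h)^d \qquad (h\in K_0).$$
Thus \eqref{Forbidden} yields $\lambda(g)^{dr}=\theta_1(g_1^d)\theta_2(g_2^d)=1$.

We now compute $\lambda(g)^{dr}$ in another way. The number $\zeta=\xi^{dr}$ is a primitive fourth root of unity. Let $s_i\in\Z/4\Z$ be the exponent of $y_i$ in $g$. As $4$ divides $d$, it is well defined and depends only on $gK_0'$. The definition of $\lambda$ gives
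$$\lambda(g)^{dr}=\ell(g)\prod_i\zeta^{k(i)s_i}.$$
The indices in $\{1\}\times C_4$ contribute nothing to the product, because there $k(i)=0$. For $\tau\ne1$ the function $i\mapsto s_i$ is constant on $\{\tau\}\times C_4$, because $S$ fixes $gK_0'$. So these four indices together contribute $1$. Hence $\lambda(g)^{dr}=\ell(g)=-1$, a contradiction.
\end{proof}

\begin{lemma}\label{Count}
The groups $G_{00}$, $G_{01}$ and $G_{11}$ are not all isomorphic.
\end{lemma}

\begin{proof}
For a finite group $U$ and a homomorphism $f:U\to Q$, let $h_\delta(f)$ be the number of homomorphisms $U\to K_\delta\rtimes Q$ which lift $f$. Since $G_{\gamma\delta}$ is the fibre product of $K_\gamma\rtimes Q$ and $K_\delta\rtimes Q$ over $Q$, we have
$$|\operatorname{Hom}(U,G_{\gamma\delta})|=\sum_{f:U\to Q}h_\gamma(f)h_\delta(f).$$
If the three groups were isomorphic, then $\sum_f(h_0(f)-h_1(f))^2=0$, and so $h_0(f)=h_1(f)$ for all $U$ and $f$. Sorting the lifts by their kernels and using induction on $|U|$, we see that the numbers of injective lifts would agree as well. Taking for $f$ the two projections $K_\delta\rtimes Q\to Q$, we would find that each of $K_0\rtimes Q$ and $K_1\rtimes Q$ embeds in the other, compatibly with the projections. This contradicts Lemma~\ref{OverQ}.
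\end{proof}

\section{The isomorphisms}

We will often use that commuting elements $\alpha$ and $\beta$ of a $\Z/2^n\Z$-algebra satisfy
\begin{equation}\label{Lift}
\alpha\equiv\beta \mod 2 \quad\Longrightarrow\quad \alpha^r=\beta^r.
\end{equation}
This follows by squaring $n-1$ times. Call a polynomial $u$ \emph{admissible} if it belongs to $1+(Y-1)(Z-1)\Z[Y,Z]$.

\begin{lemma}\label{Flow}
Let $R=\Z/2^n\Z$ and let $u$ be admissible. Then $R\Gamma$ has an automorphism $\psi$ which commutes with $q$, fixes $y$ and $m_2^d$, and satisfies
$$\psi(w_1^{dr})=w_1^{dr}\,u(y^d,m_2^d)^r.$$
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_0\times\GEN{y}$, where $\Gamma_0$ is generated by the other seven generators. Put $B=R\Gamma_0$ and $\Lambda=B[t,t^{-1}]$, with $t$ a central indeterminate, and let $q$ act on $\Lambda$ with $q(t)=t^{-1}$. As $R\Gamma=\Lambda/(t^{d^3}-1)$, it is enough to construct an $R[t,t^{-1}]$-algebra automorphism of $\Lambda$ having the required properties with $t$ in place of $y$. The group $X=\GEN{x_1,x_2,z}$ is an elementary abelian normal subgroup of $\Gamma_0$. Let $I$ be the augmentation ideal of $RX$, which is nilpotent, and let $\fa=I\Lambda$.

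\emph{Step 1: the map $\alpha\mapsto\alpha^d$ on $\Lambda$ is multiplicative, and $\alpha^d$ depends only on the class of $\alpha$ modulo $\fa$.}

Write $\alpha=\sum_{g\in\Gamma_0}\alpha_gg$ with $\alpha_g\in R[t,t^{-1}]$. The ring $\Lambda/(2,z-1)$ is commutative, so $\alpha^2\equiv\sum_g\alpha_g^2g^2+(z-1)\beta \mod 2$ for some $\beta$. The sum is central and $(z-1)^2\equiv0 \mod 2$. Hence $\alpha^4$ is congruent modulo $2$ to the central element $\pi(\alpha)=\sum_g\alpha_g^4g^4$, and $\alpha^d=\pi(\alpha)^r$ by \eqref{Lift}. Now $g\mapsto g^4$ is an endomorphism of $\Gamma_0$ which is trivial on $X$. So, modulo $2$, the map $\pi$ is a ring homomorphism vanishing on $\fa$. Another application of \eqref{Lift} proves the claim.

\emph{Step 2: an automorphism which need not commute with $q$.}

Put $v=u(t,m_2)$ and $v'=u(t,m_2x_1)$. These are units in the group ring over $R[t,t^{-1}]$ of the abelian normal subgroup $W=\GEN{m_2,x_1,z}$, since they are congruent to $1$ modulo its augmentation ideal. Define
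$$\phi(w_1)=w_1v' \qand \phi(m_1)=m_1v'v^{-1},$$
and let $\phi$ fix the other generators of $\Gamma_0$. We check the relations. Conjugation by $w_1$ and conjugation by $m_1$ both send $v'$ to $v''=u(t,m_2x_1z)$, and $w_1$ commutes with $v$. Therefore
$$\phi(w_1)\phi(m_1)=w_1m_1v''v'v^{-1}=\phi(m_1)\phi(w_1).$$
The other commutator relations hold because all generators except $w_1$ and $m_1$ centralize $W$. Modulo $\fa$ we have $\phi(m_1)\equiv m_1$ and $\phi(w_1)\equiv w_1v$. So Step 1 gives $\phi(m_1)^d=m_1^d$ and $\phi(w_1)^d=w_1^dv^d$. Moreover $v^{2dr}\equiv u(t^{2dr},1)=1 \mod 2$, whence $v^{2dr^2}=1$ by \eqref{Lift}. As $2dr^2$ divides $d^3$, the power relations hold too.

Thus $\phi$ extends to an $R[t,t^{-1}]$-algebra endomorphism of $\Lambda$. It fixes $W$ pointwise and is the identity modulo the nilpotent ideal generated by $\{g-1 : g\in W\}$. So $\phi-1$ is nilpotent and $\phi$ is an automorphism.

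\emph{Step 3: the correction.}

Regard $R[t,t^{-1}]$-linear maps $\theta:\Lambda\to\Lambda$ as Laurent polynomials in $t$ with coefficients in $\operatorname{End}_R(B)$, and put $\theta^*=q\theta q$. The map $\theta\mapsto\theta^*$ is a ring automorphism of order $2$. It interchanges positive and negative powers of $t$ and commutes with the evaluation $\theta\mapsto\theta(1)$ at $t=1$.

Let $\N\subseteq\operatorname{End}_R(B)$ consist of the left $RX$-linear maps with image in $IB$. This is a nilpotent ring without identity, and it is stable under $*$. Every $c\in1+\N[t,t^{-1}]$ has a unique factorization
\begin{equation}\label{Birkhoff}
c=c_-c_0c_+,\qquad c_\pm\in1+t^{\pm1}\N[t^{\pm1}],\quad c_0\in1+\N,
\end{equation}
where $\N[t^{\pm1}]$ stands for $\N[t]$ or $\N[t^{-1}]$ according to the sign. Indeed, given a factorization modulo $\N^j$, add the negative, constant and positive parts of the error to the respective factors to obtain one modulo $\N^{j+1}$. Uniqueness holds because the groups $1+\N[t^{-1}]$ and $1+t\N[t]$ meet trivially, as do $1+t^{-1}\N[t^{-1}]$ and $1+\N$.

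Now let
$$\psi_0=\phi\phi^* \qand c=\psi_0^*\psi_0^{-1}.$$
Both $\phi$ and $\phi^*$ fix $X$ pointwise. Modulo $\fa$ they fix $m_1$ and $m_2$, while $\phi$ multiplies $w_1$ by $u(t,m_2)$ and $\phi^*$ multiplies $w_2$ by $u(t^{-1},m_1)$. So they commute modulo $\fa$, and $c\in1+\N[t,t^{-1}]$. Furthermore $c^*=c^{-1}$, and $c(1)=1$ because $u(1,Z)=1$. Factor $c$ as in \eqref{Birkhoff}.

We claim that $c_+$ is an algebra automorphism. Put $c'=c_-c_0$. As $c=c'c_+$ is multiplicative, for $\alpha,\beta\in B$ we have
$$c_+\big(c_+^{-1}(\alpha)\,c_+^{-1}(\beta)\big)=c'^{-1}\big(c'(\alpha)\,c'(\beta)\big).$$
The left side lies in $\alpha\beta+tB[t]$ and the right side in $B[t^{-1}]$. Hence both equal $\alpha\beta$, which proves the claim. It follows that $c_+(1)$ and
$$\chi=c_+(1)^{-1}c_+$$
are algebra automorphisms as well.

Comparing \eqref{Birkhoff} with $c=(c^*)^{-1}=(c_+^*)^{-1}(c_0^*)^{-1}(c_-^*)^{-1}$ gives $c_-=(c_+^*)^{-1}$. Evaluating at $t=1$ then gives $c_0=c_+(1)^*c_+(1)^{-1}$. Thus $c=(\chi^*)^{-1}\chi$, and the automorphism $\psi=\chi\psi_0$ satisfies
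$$\psi^*=\chi^*\psi_0^*=\chi^*c\,\psi_0=\psi.$$
That is, $\psi$ commutes with $q$.

Finally, $\chi$ is the identity modulo $\fa$, so $\psi(m_2)\equiv m_2$ and $\psi(w_1)\equiv w_1v$ modulo $\fa$. By Step 1 we have $\psi(m_2^d)=m_2^d$ and $\psi(w_1^{dr})=w_1^{dr}v^{dr}$. Since $v^d\equiv u(t^d,m_2^d) \mod 2$, \eqref{Lift} shows that $v^{dr}=u(t^d,m_2^d)^r$.
\end{proof}

\begin{lemma}\label{Modular}
Let $R=\Z/2^n\Z$. There are an admissible polynomial $u$ and a unit $f$ of $RA$ such that
$$f^d=1 \qand \tau_1(f)f^{-1}=\varepsilon\,u(a_1,b^2)^r.$$
\end{lemma}

\begin{proof}
In an algebraic closure of $\F_2$ choose successively $e_0=1,e_1,e_2,\dots$ with $e_j=e_j^2+e_{j-1}^2$, and put $e(Y)=\sum_je_j(Y-1)^j$. Squaring the coefficients turns this power series into $e(Y)/Y$. In particular $e(Y)^2=e(Y^2)/Y^2$. The series
$$F(Y,Z)=\frac{e(YZ)}{e(Y)e(Z)}$$
is unchanged when its coefficients are squared, so it belongs to $\F_2[[Y-1,Z-1]]$. We have $F(Y,1)=F(1,Z)=1$ and
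$$F(Y,Z)F(YZ,Z)=\frac{e(YZ^2)}{e(Y)e(Z)^2}=Z^2F(Y,Z^2).$$
Dividing by $F(Y,Z)^2=F(Y^2,Z^2)$ we get
\begin{equation}\label{Cocycle}
\frac{F(YZ,Z)}{F(Y,Z)}=Z^2\,\frac{F(Y,Z^2)}{F(Y^2,Z^2)}.
\end{equation}

Elements of $A$ may be substituted in these series, because the augmentation ideal of $\F_2A$ is nilpotent. The series $F(Y,Z)/F(Y^2,Z)$ is congruent to $1$ modulo $(Y-1)(Z-1)$. Truncating it in a high degree and lifting the coefficients to $\Z$, we obtain an admissible $u$ such that $u(a_1,b^2)$ reduces modulo $2$ to $F(a_1,b^2)/F(a_1^2,b^2)$.

Let $f_0\in RA$ be a lift of $F(a_1,b)$. Then $f_0^d$ reduces to $F(a_1^d,1)=1$. Moreover $\tau_1(f_0)f_0^{-1}\equiv b^2u(a_1,b^2) \mod 2$, by \eqref{Cocycle}. So $f=f_0^r$ has the required properties, by \eqref{Lift}.
\end{proof}

\begin{lemma}\label{Coprime}
There are $f_1,f_2\in\Z[1/2]A$ such that
$$f_1^2=f_2^2=1 \qand \tau_1(f_1)f_1^{-1}\,\tau_2(f_2)f_2^{-1}=\varepsilon.$$
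\end{lemma}

\begin{proof}
The primitive idempotents $e_U$ of $\mathbb{Q}A$ lie in $\Z[1/2]A$ and are indexed by the subgroups $U$ for which $A/U$ is cyclic. We have $\varepsilon e_U=e_U$ if $\varepsilon\in U$, and $\varepsilon e_U=-e_U$ otherwise. Divide the subgroups $U$ not containing $\varepsilon$ into the set $\U_1$ of those with $A=\GEN{a_2,b}U$ and the set $\U_2$ of the remaining ones. Both sets are $T$-invariant. If $U\in\U_2$, then the cyclic $2$-group $A/U$ is generated by the image of $a_1$.

So for $U\in\U_j$ the group $A/U$ is generated by images of elements fixed by $\tau_j$. If $\tau_j^k(U)=U$, then $\tau_j^k$ acts trivially on $A/U$. This forces $b^k\in U$, so $k$ is even. Thus all $\GEN{\tau_j}$-orbits on $\U_j$ have even length. Let $f_j=\sum_U\pm e_U$, with signs alternating along each of these orbits and with sign $+$ for $U\notin\U_j$. Then $\tau_j(f_j)f_j^{-1}e_U$ equals $-e_U$ if $U\in\U_j$ and $e_U$ otherwise. The lemma follows.
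\end{proof}

\begin{proof}[Proof of the Proposition]
In view of Lemma~\ref{Count}, only the statement on group rings remains. If $R=\Z/2^n\Z$, take $u$ and $f$ from Lemma~\ref{Modular}, put $f_1=f$ and $f_2=1$, and let $\psi$ be given by Lemma~\ref{Flow}. If $R=\Z[1/2]$, take $f_1$ and $f_2$ from Lemma~\ref{Coprime}, put $u=1$, and let $\psi$ be the identity of $R\Gamma$. In both cases $\psi$ satisfies the conclusion of Lemma~\ref{Flow}, and
$$f_1^d=f_2^d=1,\qquad \tau_1(f_1)f_1^{-1}\,\tau_2(f_2)f_2^{-1}=\varepsilon\,u(a_1,b^2)^r.$$

As $M$ is free over $(\Z/d\Z)P$, there is an endomorphism of $R(A\times M)$ which commutes with $P$, fixes $A$ pointwise and maps $\mu_j$ to $\mu_jf_j$. It is an automorphism, whose inverse is obtained by using $f_j^{-1}$ instead of $f_j$. Let $\Psi$ be its tensor product with one copy of $\psi$ for each $R\Gamma_i$. Then $\Psi$ is an automorphism of $RE$ commuting with $Q$. It fixes $y^da_1^{-1}$ and $m_2^db^{-2}$. Hence it fixes $D$ pointwise and induces an automorphism of $R(E/D)$.

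In $E/D$ we have $y^d=a_1$ and $m_2^d=b^2$. Therefore, in $R(E/D)$,
$$\Psi(\rho_0)=w_1^{dr}\,u(y^d,m_2^d)^r\;\nu^{-1}\varepsilon^{-1}u(a_1,b^2)^{-r}=\rho_1.$$
So $\Psi$ maps the ideal generated by $\{h(\rho_0)-1 : h\in Q\}$ onto the ideal generated by $\{h(\rho_1)-1 : h\in Q\}$. It thus induces an isomorphism $RK_0\to RK_1$ commuting with $Q$. Since $RG_{\gamma\delta}$ is the skew group ring of $Q$ over $RK_\gamma\otimes_RRK_\delta$, its isomorphism type does not depend on $\gamma$ and $\delta$.
\end{proof}

\begin{proof}[Proof of the Theorem]
(a) Let $G$ and $H$ be two non-isomorphic groups among $G_{00}$, $G_{01}$ and $G_{11}$. Suppose that $2^n=2^{n+1}s$ with $s\in R$. Then $e=(2s)^n$ is an idempotent, $2$ is invertible in $eR$, and $2^n(1-e)=0$. So $R$ is the direct product of a $\Z[1/2]$-algebra and a $\Z/2^n\Z$-algebra. The Proposition gives $RG\cong RH$ by extension of scalars.

(b) We use the following result of Roggenkamp \cite{Rog92}, which extends \cite{RS87,Wei88}: if $\mathcal O$ is the ring of integers of a finite extension of $\mathbb{Q}_p$, then finite $p$-groups with isomorphic group rings over $\mathcal O$ are isomorphic.

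Suppose that $RG\cong RH$. The isomorphism and its inverse are defined over a finitely generated subring $R_0$, which also satisfies $2^nR_0\ne2^{n+1}R_0$ for all $n$. It is enough to find a homomorphism from $R_0$ to a ring $\mathcal O$ as above, with $p=2$.

As $R_0$ is noetherian, its ideal $J$ of $2$-power torsion is annihilated by some $2^k$. In $R_0/J$ the element $2$ is not a zero divisor. Nor is it a unit, for otherwise $2^k\in2^{k+1}R_0$. Let $R_1$ be the completion of $R_0/J$ at a maximal ideal containing $2$. The residue field of $R_1$ is finite. By flatness $2$ is not a zero divisor in $R_1$, so it belongs to a system of parameters. Choose a prime ideal containing the other parameters, such that the quotient $R_2$ of $R_1$ by this ideal has dimension one. Then $R_2$ is a complete local domain with $R_2/2R_2$ finite. Hence $R_2$ has characteristic $0$ and is a finitely generated $\Z_2$-module. So it is contained in the ring of integers of a finite extension of $\mathbb{Q}_2$.
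\end{proof}

\end{document}
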